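# The first Hodge eigenvalue on 1-forms of every homogeneous sphere and projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkel and Lauret computed the first eigenvalue of the Hodge Laplacian on 1-forms for homogeneous metrics on $S^3$ and $\mathbb RP^3$. We compute it, together with the first coexact eigenvalue, for every homogeneous metric on every compact rank one symmetric space. The spaces $S^7$, $\mathbb RP^7$ and $\mathbb CP^3$ require additional eigenvalue branches.

## 1. Introduction

Consider a closed Riemannian manifold with $b_1=0$. Let $\lambda^0$ be the first positive eigenvalue of the Laplacian on functions, and $\lambda^c$ the first eigenvalue on coexact 1-forms. The first eigenvalue on all 1-forms is $\lambda^1=\min\{\lambda^0,\lambda^c\}$.

Split the unit round metric as $g_H+g_V$ along a Hopf fibration. By Ziller's classification [Z], every non-symmetric homogeneous metric on a compact rank one symmetric space belongs, up to scaling and isometry, to one of the following families:

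- $\mathbf g_x=g_H+x^{-1}g_V$ on $S^{2n+1}\to\mathbb CP^n$;
- $\mathbf h_x=g_H+\sum x_i^{-1}\eta_i^2$ on $S^{4n+3}\to\mathbb HP^n$, where the $\eta_i$ are the three Hopf 1-forms and $x_1\ge x_2\ge x_3>0$;
- $\mathbf k_x=g_H+x^{-1}g_V$ on $S^{15}\to S^8(\frac12)$;
- the quotients of these three families on real projective spaces;
- $\check{\mathbf h}_x$ on $\mathbb CP^{2n+1}$, the circle quotient of $\mathbf h_{(x,x,x)}$.

### Previous results

The function eigenvalue $\lambda^0$ is known in all cases. Its computation was completed by Bettiol, Lauret and Piccione [BLP], following work of Tanno, Bettiol–Piccione and Lauret [L]. Put $\sigma=x_1+x_2+x_3$. For $n\ge1$, [BLP, Theorems A and B] state that
$$\begin{aligned}\lambda^0(S^{4n+3},\mathbf h_x)&=\min\{4n+\sigma,\ 8n+4x_2+4x_3,\ 8n+8\},\\ \lambda^0(\mathbb CP^{2n+1},\check{\mathbf h}_x)&=\min\{8n+8x,\ 8n+8\}.\end{aligned}\tag{1.1}$$
For $\mathbb RP^{4n+3}$ one deletes $4n+\sigma$.

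For 1-forms, Henkel and Lauret [HL, Theorem 5.5] settled dimension three:
$$\lambda^1(S^3,\mathbf h_x)=\min\{\sigma,\ 4x_2x_3/x_1\},\qquad \lambda^1(\mathbb RP^3,\mathbf h_x)=4x_2x_3/x_1 .$$
In higher dimensions the 1-form spectrum is known for special metrics, notably round spheres and Fubini–Study $\mathbb CP^n$ [IT] and the squashed Einstein metric on $S^7$ (see [EN]). Eigenvalue estimates on Sasakian manifolds are given in [HRW]. To my knowledge, neither $\lambda^1$ nor $\lambda^c$ was known for the families $\mathbf h_x$ with $n\ge1$, $\check{\mathbf h}_x$, or $\mathbf k_x$.

### New results

Let
$$\operatorname{low}(A,B;C)=\tfrac12\Big(A+B-\sqrt{(A-B)^2+4C}\Big)$$
be the smaller root of $(A-t)(B-t)=C$. Throughout, $(i,i',i'')$ is a cyclic permutation of $(1,2,3)$. For $n\ge1$ define
$$\theta=\frac{8n+4x_2x_3}{x_1},$$
$$\mu=\min_i\ \operatorname{low}\Big(8n+4x_{i'}+4x_{i''},\ 8n+8+\frac{8n+4x_{i'}x_{i''}}{x_i};\ \frac{32(n+1)}{x_i}\Big),$$
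$$\kappa=8n+\min_{(a,b)\in\mathbb R^4\setminus0}\frac{8na^2+8n\sum(a-b_i)^2+4\sum x_{i'}x_{i''}(b_{i'}+b_{i''}-b_i)^2}{2na^2+\sum x_ib_i^2}.\tag{1.2}$$
For $n=1$ we also need $\rho_1$ and $\rho_2$. These are the least eigenvalues of the explicit Hermitian pencils (3.8), of sizes 14 and 21.

**Theorem 1.** Equip $S^{4n+3}$ and $\mathbb RP^{4n+3}$ with $\mathbf h_x$.

(a) If $n\ge2$, then
$$\lambda^1(S^{4n+3})=\min\Big\{4n+x_1+x_2+x_3,\ \ 8n+8,\ \ \frac{8n+4x_2x_3}{x_1}\Big\},$$
and $\lambda^1(\mathbb RP^{4n+3})=\min\{8n+8,\theta,\mu\}$. On both spaces $\lambda^c=\min\{\theta,\mu,\kappa\}$.

(b) If $n=1$, then
$$\lambda^1(S^7)=\min\{4+\sigma,16,\theta,\mu,\rho_1,\rho_2\},\qquad \lambda^c(S^7)=\min\{\theta,\mu,\kappa,\rho_1,\rho_2\}.$$
For $\mathbb RP^7$ one deletes $4+\sigma$ and $\rho_1$. Neither $\rho_1$ nor $\rho_2$ can be omitted from the formulas for $S^7$.

**Theorem 2.** Let $\check\kappa=\operatorname{low}(8n+16,\ 8n+8x+8n/x;\ 64n/x)$. For $n\ge2$, the space $(\mathbb CP^{2n+1},\check{\mathbf h}_x)$ has
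$$\lambda^c=\min\{8n+8x,\check\kappa\},\qquad \lambda^1=\min\{8n+8x,8n+8\}.$$
For $n=1$ the same holds after adding to both lists the number
$$\check\rho=\min_{(a,b,c)\in\mathbb R^3\setminus 0}\frac{24xa^2+24b^2+8(a-b)^2+4(a+2b-2c)^2+16x(4+x)c^2}{a^2+b^2+2xc^2}.$$

**Theorem 3.** Let
$$\kappa_o=\operatorname{low}\big(56,\ 8+12x+\tfrac{16}x;\ \tfrac{224}x\big),\qquad \mu_o=\operatorname{low}\big(24+16x,\ 24+12x+\tfrac{16}x;\ \tfrac{288}x\big).$$
For $\mathbf k_x$ we have $\lambda^c=\min\{\kappa_o,\mu_o\}$ on both $S^{15}$ and $\mathbb RP^{15}$. Moreover,
$$\lambda^1(S^{15})=\min\{8+7x,32,\mu_o\},\qquad \lambda^1(\mathbb RP^{15})=\min\{32,\kappa_o,\mu_o\}.$$

The Berger family is much easier. It is included for completeness, without a claim of priority.

**Proposition 4.** For $\mathbf g_x$ with $n\ge2$, we have $\lambda^c=\min\{4n/x,\ 4n-4+4x\}$ on both $S^{2n+1}$ and $\mathbb RP^{2n+1}$. Moreover, $\lambda^1(S^{2n+1})=\min\{2n+x,\ 4n/x\}$ and $\lambda^1(\mathbb RP^{2n+1})=\lambda^c$.

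For symmetric metrics, $\lambda^c$ is twice the Einstein constant, by (P2) below. Together with [HL], these statements therefore cover Ziller's whole list.

The proof in [HL] uses the curl operator, which acts on 1-forms only in dimension three. Our main tool is instead the identity (3.6), which holds for arbitrary $x_1,x_2,x_3$. The estimate of [HL] is used on the fibres.

## 2. Preliminaries

Forms are complex-valued. On spheres we integrate against the round volume element, which differs from the Riemannian one by a constant. Put
$$E(\alpha)=\|d\alpha\|^2+\|\delta\alpha\|^2,\qquad N(\alpha)=\|\alpha\|^2.$$

**(P1)** The coexact eigenvalues on 1-forms of the unit sphere $S^d$ are $J(J+d-3)$, $J\ge2$. The corresponding eigenspace $\mathcal P_J$ consists of restrictions of 1-forms on $\mathbb R^{d+1}$ whose coefficients are homogeneous polynomials of degree $J-1$. This embeds $\mathcal P_J$ equivariantly in $(\mathbb C^{d+1})^{\otimes J}$. See [IT].

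**(P2)** If $\operatorname{Ric}=cg$, then coclosed 1-forms satisfy $E\ge2cN$, with equality exactly for Killing forms (Bochner–Yano).

**(P3)** By the Hodge decomposition,
$$\lambda^c=\inf_{d\alpha\ne0}\frac{\|d\alpha\|^2}{\inf_f\|\alpha-df\|^2}.$$
On $(S^3,\mathbf h_x)$ the numerator is at least $x_2x_3$ times its round value, and the denominator is at most $x_1$ times its round value. This gives the bound of [HL, Proposition 5.4]:
$$\lambda^c(S^3,\mathbf h_x)\ge\varphi:=4x_2x_3/x_1.$$
Note that $\varphi\le4x_3$.

**(P4)** On each Hopf fibration write $d=d_H+d_V+\Omega$, with (horizontal, vertical) bidegrees $(1,0)$, $(0,1)$ and $(2,-1)$. Let $\delta_H,\delta_V$ be the adjoints of $d_H,d_V$.

The operator $d_H$ is the covariant exterior derivative on base forms with values in forms on the fibre. Parallel transport acts by isometries of the fibres, so $d_H$ anticommutes with $\delta_V$. For a horizontal 1-form $h$ and a vertical 1-form $v$, this gives $\langle d_Vh,d_Hv\rangle+\langle\delta_Hh,\delta_Vv\rangle=0$. Hence
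$$E(h+v)=\|d_Hh+\Omega v\|^2+\|\delta_Hh\|^2+\|d_Vh\|^2+\|d_Hv\|^2+F(v),\tag{2.1}$$
where $F(v)=\|d_Vv\|^2+\|\delta_Vv\|^2$. On horizontal 1-forms we write $\Box=d_H\delta_H+\delta_Hd_H$.

## 3. An energy identity on $S^{4n+3}$

Let $e_1,e_2,e_3=e_1e_2$ be the imaginary quaternion units, and let $\xi_i(z)=ze_i$ on $S^{4n+3}\subset\mathbb H^{n+1}$. Then
$$[\xi_i,\xi_{i'}]=2\xi_{i''},\qquad d\eta_i=2\omega_i-2\eta_{i'}\wedge\eta_{i''},$$
where $\omega_i$ is the horizontal 2-form $\omega_i(X,Y)=\langle Xe_i,Y\rangle$. The $\omega_i$ are orthogonal, and $|\omega_i|^2=2n$.

For $v=\sum v_i\eta_i$ we have $\Omega v=2\sum v_i\omega_i$ and $\|v\|^2=\sum x_i\|v_i\|^2$. Also
$$F(v)=\sum x_{i'}x_{i''}\|\xi_{i'}v_{i''}-\xi_{i''}v_{i'}-2v_i\|^2+\Big\|\sum x_i\xi_iv_i\Big\|^2.\tag{3.1}$$

Let $L_i$ be the Lie derivative along $\xi_i$, and put $\mathcal C=-\sum L_i^2$. Then $\|d_Vh\|^2=\sum x_i\|L_ih\|^2$.

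A vector has *level* $s$ if $\mathcal C$ acts on it by $s(s+2)$, and *weight* $j$ if $L_1$ acts by $\mathrm ij$. The irreducible module $U_s$ of level $s$ has weights $-s,-s+2,\dots,s$. Since $\|L_3h\|\le s\|h\|$ at level $s$,
$$\sum x_i\|L_ih\|^2\ge(x_1-x_2)\|L_1h\|^2+(2sx_2+s^2x_3)\|h\|^2\ge s(s+2)x_3\|h\|^2.\tag{3.2}$$
Estimates of this kind appear in [L].

Decompose $L^2(S^{4n+3})$ orthogonally into modules $U\cong U_k$, each consisting of spherical harmonics of a single degree $k+2q$. All pairs $k,q\ge0$ occur (see [BLP]). On $U$, the operator $\delta_Hd_H$ is the scalar
$$\Lambda=(k+2q)(k+2q+4n+2)-k(k+2)=4nk+4q(q+k+2n+1).$$
Put
$$m=k+2,\qquad \beta=\Big(1-\frac1{2n}\Big)\Lambda .$$

For horizontal $h$ define $(I_ih)(X)=h(Xe_i)$, so that $I_1I_2=I_3$. The horizontal space $(z\mathbb H)^\perp$ is constant along each fibre. Hence $L_i=A_i+I_i$, where $A_i$ differentiates $h_z(X)$ in $z$ with $X$ fixed. Each $A_i$ commutes with $I_1,I_2,I_3$. So does the horizontal covariant derivative $\nabla$, because it is the flat derivative projected to $(z\mathbb H)^\perp$.

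On $U\otimes_{\mathbb R}\mathbb H$, let $l_i$ and $r_i$ be left and right multiplication by $e_i$, and put $T=\sum\xi_ir_i$. Define
$$D(f\otimes1)=d_Hf,\qquad D(f\otimes e_i)=I_id_Hf.$$
Since $L_id_Hf=d_H\xi_if$, we have
$$I_iD=Dl_i,\qquad L_iD=D(\xi_i+l_i-r_i).$$
Put $\phi_ih=\langle d_Hh,\omega_i\rangle=-\delta_HI_ih$, where the inner product is pointwise. Then
$$D^*h=\delta_Hh\otimes1+\sum\phi_ih\otimes e_i .$$

From $d^2=0$ we get $d_H^2f=-2\sum(\xi_if)\omega_i$, and so $\phi_id_Hf=-4n\xi_if$. Since $D^*D$ commutes with the $l_i$, it follows that
$$D^*D=\Lambda-4nT.\tag{3.3}$$
The same curvature formula gives the Weitzenböck identity
$$\Box=\nabla^*\nabla+4(n+2)+2\sum I_iL_i .$$
Because $\mathcal C+2\sum I_iL_i=-\sum A_i^2-3$, the operator $\Box+\mathcal C$ commutes with every $I_i$. Directly from the formula for $d_H^2f$, we have $\Box d_Hf=\Lambda d_Hf-2\sum I_id_H\xi_if$. Therefore
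$$(\Box+\mathcal C)D=D\big(\Lambda+k(k+2)-2T\big).\tag{3.4}$$
Eliminating $T$ between (3.3) and (3.4) gives, on the image of $D$,
$$\Box=\beta+k(k+2)-\mathcal C+\tfrac1{2n}DD^*.\tag{3.5}$$

Call $D(U\otimes\mathbb H)\oplus\bigoplus_iU\eta_i$ a *sector of type $(k,q)$*.

**Proposition 5.** The sectors are mutually orthogonal and invariant under the Hodge Laplacian of $\mathbf h_x$. Their common orthogonal complement is the space $\ker D^*$ of horizontal forms with $D^*h=0$. On a sector,
$$\begin{aligned}E(h+v)={}&\big\langle(\beta+k(k+2)-\mathcal C)h,h\big\rangle+\sum x_i\|L_ih\|^2+\Lambda\|v\|^2+F(v)\\&+\frac1{2n}\|\delta_Hh\|^2+\frac1{2n}\sum\|\phi_ih+4nv_i\|^2.\end{aligned}\tag{3.6}$$

*Proof.* Orthogonality follows from (3.3), and the description of the complement is immediate. The first two terms of (2.1) equal
$$\langle\Box h,h\rangle+4\operatorname{Re}\sum\langle\phi_ih,v_i\rangle+8n\sum\|v_i\|^2 .$$
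By (3.3) and (3.4), every term of (2.1) respects the decomposition, which proves invariance. Substituting (3.5) and completing the square gives (3.6). ∎

The representation $\xi_i-r_i$ has levels $k\pm1$ and Casimir operator $k(k+2)+3+2T$. Thus $T$ has eigenvalues $k$ and $-k-2$, and $D^*D$ has two eigenspaces:

- the eigenvalue $P=\Lambda-4nk$, on $L$-levels $k+2$ and $k$;
- the eigenvalue $R=\Lambda+4n(k+2)$, on $L$-levels $k$ and $k-2$.

The second eigenspace is absent if $k=0$, and level $k-2$ is absent if $k=1$. Also $P=0$ exactly when $q=0$.

Write $h=h_++h_0+h_-$ for the components of levels $k+2$, $k$ and $k-2$. Then (3.6) gives
$$E\ge(\beta-4m)\|h_+\|^2+\beta\|h_0\|^2+(\beta+4k)\|h_-\|^2+\sum x_i\|L_ih\|^2+\Lambda\|v\|^2+F(v).\tag{3.7}$$
If $kq=0$, then $h_0\in d_HU$. In that case the $\delta_H$ term of (3.6) improves the coefficient of $\|h_0\|^2$ to $\Lambda$.

**Definition of $\rho_k$.** For $n=1$, let $\rho_k$ be the least eigenvalue on a sector of type $(k,1)$. Explicitly, put $\Gamma=8m-4T$ and $L_i=\xi_i+l_i-r_i$ on $U_k\otimes\mathbb H$. By (3.6),
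$$\rho_k=\min\frac{\big\langle\Gamma\big(m(m+2)+\sum(1-x_i)L_i^2\big)u,u\big\rangle+\frac12\big\|\Gamma u+4\sum v_i\otimes e_i\big\|^2+8m\sum x_i\|v_i\|^2+F(v)}{\langle\Gamma u,u\rangle+\sum x_i\|v_i\|^2}.\tag{3.8}$$
The minimum is over nonzero $(u,v_1,v_2,v_3)\in(U_k\otimes\mathbb H)\oplus U_k^3$, and $F$ is given by (3.1).

## 4. Proof of Theorem 1

### 4.1. The candidates

*Type $(0,0)$.* Each $\eta_i$ is a coclosed eigenform with eigenvalue $(8n+4x_{i'}x_{i''})/x_i$. The least of these is $\theta$.

*Type $(0,1)$.* Here $\Lambda=8n+8$. Let $f\in U$ have unit norm. The sector splits into $\mathbb C\,df$ and three invariant coclosed planes, spanned by $I_idf$ and $f\eta_i$. For $I_idf-tf\eta_i$ with $t$ real,
$$E=\Lambda(8n+4x_{i'}+4x_{i''})-4\Lambda t+(8n+\Lambda x_i+4x_{i'}x_{i''})t^2,\qquad N=\Lambda+x_it^2.\tag{4.1}$$
So the least coexact eigenvalue in this sector is $\mu$.

*Type $(2,0)$.* Choose an orthonormal basis of $U$ with $\xi_if_i=0$ and $\xi_if_{i'}=2f_{i''}=-\xi_{i'}f_i$. The form $h_*=\frac16D\sum f_i\otimes e_i$ has level $0$, and satisfies $\|h_*\|^2=2n$ and $\phi_ih_*=4nf_i$.

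The group $Q_8=\{\pm1,\pm e_i\}$ acts isometrically by right multiplication. Its fixed forms in this sector are $ah_*-\sum b_if_i\eta_i$, and they are coclosed. By (3.6), the minimum of their Rayleigh quotient is the number $\kappa$ of (1.2).

Put $\lambda_*=\min\{\theta,\mu,\kappa\}$.

**Lemma 6.**

(a) We have $\kappa<8n+16$ and $\min\{\theta,\mu\}\le8n+\varphi\le8n+4x_3$. Consequently $\lambda_*<8n+4+3x_3$.

(b) We have $\lambda_*<8n-1+x_1+5x_2+9x_3$.

(c) If $n=1$, then
$$\lambda_*\le16x_3+\min\{4x_1+4x_2+4x_1x_2,\ \ \tfrac{16}3+4x_2,\ \ 9x_1+x_2\}.$$

*Proof.* Taking $b=0$ in (1.2) gives the value $8n+16$, and this is not a critical point. So $\kappa<8n+16$.

If $x_1\ge1$, then $\theta\le8n+\varphi$. If $x_1\le1$, then $\varphi\ge4x_2x_3$, and (4.1) with $i=1$, $t=2$ gives
$$E-(8n+\varphi)N=\Lambda(4x_2+4x_3-\varphi-8)+32(n+x_1)\le-4\Lambda(1-x_2)(1-x_3).$$
Since $N\le4\Lambda$, we get $\mu\le8n+\varphi-(1-x_2)(1-x_3)$. These bounds give (b) and the second inequality of (a). The last assertion of (a) is a convex combination of the first two.

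For (c), put $t=4p$ in (4.1):
$$\mu\le\frac{8(1-p)^2+4x_{i'}+4x_{i''}+p^2(16x_i+4x_{i'}x_{i''})}{1+p^2x_i}.$$
When $i=1$, the terms containing $x_3$ contribute at most $4x_3$.

The first bound follows from $i=3$, $p=1$. The second follows from $i=1$, $p=\frac13$ if $x_1\le\frac32$, and from $\theta$ if $x_1\ge\frac32$.

For the third bound there are three cases.

- If $x_1\ge1$, use (a).
- If $x_1\le\frac47$, take $i=3$ and $p=2/(2+x_1^2)$. Then
$$\mu-16x_3\le4x_1+4x_2+\frac{8x_1^2}{2+x_1^2}\le6x_1+4x_2\le 9x_1+x_2 .$$
- If $\frac47\le x_1\le1$, take $i=1$ and $p=\frac35$. Then $\mu-4x_3\le(32+144x_1+100x_2)/(25+9x_1)$, and
$$(9x_1+x_2)(25+9x_1)-(32+144x_1+100x_2)\ge90x_1^2+6x_1-32>0.\qquad∎$$

We now show that all other coexact eigenvalues exceed $\lambda_*$, except possibly those of types $(1,1)$ and $(2,1)$ when $n=1$.

### 4.2. The kernel of $D^*$

On $\ker D^*$ the Laplacian is $\Box-\sum x_iL_i^2$. In particular, the round Laplacian is $\Box+\mathcal C$. These forms are coclosed, so it suffices to consider the part of $\ker D^*\cap\mathcal P_J$ of level $s$. By (P1), $s\le J$ and $s\equiv J \pmod 2$.

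Suppose $s=J$. Use linear complex coordinates $z_a$ for the complex structure $e_1$. A form of weight $J$ is then $h=\sum p_a(z)\,dz_a$ with holomorphic polynomials $p_a$. Since $h$ is horizontal,
$$0=h(\xi_2)=\sum p_a(z)\,dz_a(ze_2).$$
The functions $dz_a(ze_2)$ are antilinear and linearly independent, so all $p_a$ vanish.

Hence $s\le J-2$, and $\Box=J(J+4n)-s(s+2)\ge J(4n+2)$. If $s\ge1$, then (3.2) gives
$$E\ge\big(12n+6+s(s+2)x_3\big)N .$$
If $s=0$, the form is pulled back from $\mathbb HP^n$, and (P2) gives $E\ge(8n+16)N$. Both constants exceed $\lambda_*$ by Lemma 6(a).

### 4.3. Sectors with $q=0$

Here $\Lambda=4nk$ and $h_+=0$.

Let $k\ge3$. The Hodge decomposition on the fibres, (P3) and (3.2) give $F(v)\ge\varphi\|v\|^2$. By (3.7),
$$E/N\ge\min\{4nk+k(k+2)x_3,\ \ (4n+2)k+k(k-2)x_3,\ \ 4nk+\varphi\}>\lambda_* .$$

Now let $k\in\{1,2\}$, and let $\alpha$ be a coclosed form in the sector. If $k=2$, assume that $\alpha$ is orthogonal to the $Q_8$-fixed forms. Its horizontal part then lies in $d_HU$, so $\alpha=v+df$ with $v$ vertical.

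Write $v=v'+d_Vu$, where $v'$ is coclosed on the fibres and $u\in U$. Then $\|d_Vu\|^2\ge\nu\|u\|^2$, with $\nu=\sigma$ for $k=1$ and $\nu=8x_3$ for $k=2$. We obtain
$$\|d\alpha\|^2=\|dv\|^2\ge\Big(\frac{8n}{x_1}+\Lambda\Big)\|v\|^2+\varphi\|v'\|^2,$$
$$\|\alpha\|^2\le\min_t\|v-t\,du\|^2\le\|v'\|^2+\frac{\Lambda}{\Lambda+\nu}\|d_Vu\|^2 .$$
Therefore
$$E/N\ge\min\Big\{\Lambda+\theta,\ \Big(1+\frac2{kx_1}\Big)(\Lambda+\nu)\Big\}.\tag{4.2}$$
For $k=2$, the second entry exceeds $8n+8x_3$. For $k=1$, it exceeds $8n/x_1+4n+2+3x_3$. This number is at least $\theta$ if $x_3\le4n+2$, and at least $8n+16$ otherwise. So $E/N>\lambda_*$ in all cases.

### 4.4. Sectors with $q\ge1$ and $(k,q)\ne(0,1)$

We have $\Lambda=4(n+1)m$ if $q=1$, and $\Lambda\ge(4n+8)m+8n+8$ if $q\ge2$. Combining (3.7) with (3.2) bounds the coefficient of each component from below as follows.

| Component | Lower bound |
|---|---|
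| $v$ and $h_-$; also $h_0$ if $k=0$ | $8n+16$ |
| $h_0$ if $k\ge1$ | $8n+4+k(k+2)x_3$ |
| $h_+$ if $q\ge2$ | $8n+4+m(m+2)x_3$ |
| $h_+$ if $q=1$ | $m(4n-2-2/n)+m(m+2)x_3$ |

The first three rows exceed $\lambda_*$ by Lemma 6(a). So does the last row if $n\ge3$, or if $n=2$ and $m\ge4$, because then $m(4n-2-2/n)\ge8n$.

If $n=2$ and $m=3$, all weights are odd. The first inequality of (3.2) then improves the last row to $15+x_1+5x_2+9x_3$, which exceeds $\lambda_*$ by Lemma 6(b).

### 4.5. The case $n=q=1$, $m\ge5$

Put $\lambda=\lambda_*$. If $\lambda<m(m+2)x_3$, the table already gives $E>\lambda N$. Otherwise $35x_3\le\lambda\le8+4x_3$, so $\lambda<10$.

Now $\Lambda=8m$, $P=4(m+2)$ and $R=12m$. In (3.6), discard $F$, the $\delta_H$ term, and the squares with $i=2,3$. Apply the first inequality of (3.2) to $h_+$. Since $\phi_1L_1=\xi_1\phi_1$, the resulting lower bound does not couple different weights of $(h,v_1)$. On weight $j$ it gives
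$$E-\lambda N\ge-\tau\|h_+\|^2+\Sigma,$$
where
$$\tau=\lambda-(x_1-x_2)j^2-2mx_2-m^2x_3,$$
$$\Sigma=(4m-10)\|h_0\|^2+(8m-18)\|h_-\|^2+\tfrac12\|\phi_1h+4v_1\|^2+30\|v\|^2 .$$
If $|j|\ge3$, then $\tau\le\lambda-9x_1-x_2-25x_3<0$ by Lemma 6(c). So assume $|j|\le2$ and $\tau\ge0$.

Consider a unit vector of weight $j$ in $U_k\otimes\operatorname{Im}\mathbb H\cong U_k\otimes U_2$. By the standard Clebsch–Gordan coefficients, its $e_1$-component has squared norm
$$\frac{m^2-j^2}{2m(m-1)},\qquad\frac{j^2}{k(k+2)},\qquad\frac{k^2-j^2}{2k(k+1)}\tag{4.3}$$
at levels $k+2$, $k$ and $k-2$ respectively. Applying this to $D^*h$ gives
$$\|\phi_1h_+\|^2=c_+\|h_+\|^2,\qquad c_+=\frac{2(m+2)(m^2-j^2)}{m(m-1)},$$
$$\|\phi_1h_0\|^2\le\frac{12j^2}{m-2}\|h_0\|^2,\qquad\|\phi_1h_-\|^2\le6(m-1)\|h_-\|^2 .$$
Apply Cauchy–Schwarz to $\phi_1h_+=(\phi_1h+4v_1)-4v_1-\phi_1h_0-\phi_1h_-$. This gives
$$c_+\|h_+\|^2\le\Big(K+\frac8{15x_1}\Big)\Sigma,\qquad K=2+\frac{12j^2}{(m-2)(4m-10)}+\frac{6(m-1)}{8m-18}.\tag{4.4}$$
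It remains to prove that $\tau\big(K+\frac8{15x_1}\big)<c_+$.

Recall that $j\equiv m\pmod 2$. The first two bounds in Lemma 6(c) give the following.

- For $j=0$: $\tau\le\frac{16}3$, and $\tau\le4x_1$ if $x_1\le2$.
- For $j=\pm1$: $\tau\le3x_1$ if $x_1\le\frac54$, and $\tau\le\frac{16}3-x_1\le\frac{49}{12}$ otherwise.
- For $j=\pm2$: $\tau<0$ if $x_1\le1$, and $\tau\le\frac43$ otherwise.

In every case $\tau\le4x_1$, so $8\tau/(15x_1)\le32/15$. The following table completes the proof that $E>\lambda_*N$.

| $j$ | $m\ge$ | $\tau\le$ | $K\le$ | $\tau K+\frac{32}{15}<$ | $c_+\ge$ |
|---|---|---|---|---|---|
| $0$ | $6$ | $16/3$ | $3$ | $18.2$ | $19.2$ |
| $\pm1$ | $5$ | $49/12$ | $7/2$ | $16.5$ | $16.8$ |
| $\pm2$ | $6$ | $4/3$ | $4$ | $7.5$ | $16$ |

### 4.6. The formulas

For $n=1$, exact forms of types $(1,1)$ and $(2,1)$ have eigenvalues at least $\Lambda\ge24>\lambda_*$. So including them in (3.8) does not affect the minima in Theorem 1. The antipodal map acts on a sector by $(-1)^k$. This proves all the formulas for $\lambda^c$.

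To obtain $\lambda^1$, combine these with (1.1) and remove the redundant entries.

First, $\mu<8n+4x_2+4x_3$ by definition.

Second, we claim that $\kappa\ge8n+\tau$, where now $8n+\tau=\min\{\theta,\mu,8n+8\}$. Lemma 6(a) gives $\tau\le\varphi\le4x_3$. By (P3), the numerator in (1.2) minus $\tau$ times the denominator is at least
$$2n(4-\tau)a^2+\sum\big(8n(a-b_i)^2+(\varphi-\tau)x_ib_i^2\big).$$
This is nonnegative if $\tau\le4$. If $4<\tau\le8$, then $x_3>1$, and $8n+\tau\le\theta$ gives $(\varphi-\tau)x_i\ge8n(x_3-1)$. The sum is then at least
$$24n(1-1/x_3)a^2\ge24n(1-4/\tau)a^2\ge2n(\tau-4)a^2,$$
which proves the claim.

Third, let $n\ge2$. In type $(0,1)$ we have $\beta-8\ge4n+2$. Hence (3.7) and (3.2) give
$$\mu\ge\min\{8n+8,\ 4n+2+4x_2+4x_3\}.$$
The last entry is at least $4n+\sigma$ if $x_1\le2$, and at least $\theta$ if $x_1\ge2$. So $\mu$ is redundant in $\lambda^1(S^{4n+3})$.

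### 4.7. Both $\rho_1$ and $\rho_2$ are needed

Let $n=q=1$, and set $x_2=x_3=0$ in the finite-dimensional forms $E$ and $N$. Minimizing over $v_2,v_3$ removes the squares with $i=2,3$ from (3.6). The weights of $(h,v_1)$ then decouple, and $E\ge x_1j^2N$ on weight $j$. For $|j|\le1$ and $0<t<12$, the Cauchy–Schwarz argument of §4.5 with exact coefficients gives a sharp criterion.

*Case $m=4$, $j=0$.* By (4.3), $\phi_1h_0=0$ and $\|\phi_1h_\pm\|^2=16\|h_\pm\|^2$. So $E-tN$ is positive definite if
$$\frac{16}t>2+\frac{16}{x_1(32-t)}+\frac{16}{24-t},\tag{4.5}$$
and it takes negative values if the reverse strict inequality holds.

*Case $m=3$, $j=\pm1$.* The level-one forms of weight $j$ make up a plane, spanned by a form $d_Hf$ and an orthogonal form killed by $\delta_H$. On this plane $\sum\phi_i^*\phi_i$ has trace $P+R-\Lambda=32$, and its Rayleigh quotient at $d_Hf$ is $2$. By (4.3), the quotient $\|\phi_1h\|^2/\|h\|^2$ equals $\frac23$ and $10$ on the two lines. The corresponding criterion for $E-(x_1+t)N$ is therefore
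$$\frac{40}{3t}>2+\frac{16}{x_1(24-t)}+\frac2{3(24-t)}+\frac{10}{12-t}.\tag{4.6}$$

For $x_1=\frac65$, inequality (4.5) holds at $t=4.7$, and (4.6) is strictly reversed at $t=3.5$. For $x_1=\frac32$, inequality (4.5) is strictly reversed at $t=5$, and (4.6) holds at $t=3.5$.

Positive definiteness and the existence of negative values are open conditions. So for small $x_2,x_3>0$,
$$\rho_1<4.7<\rho_2\quad\text{if }x_1=\tfrac65,\qquad\rho_2<5<\rho_1\quad\text{if }x_1=\tfrac32 .$$
As $x_2,x_3\to0$, the number $\min\{4+\sigma,16,\theta,\mu\}$ tends to $\frac{24}5$ and $\frac{16}3$ respectively, while $\kappa>8$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Take $x_1=x_2=x_3=x$. Pull-back identifies 1-forms on $\mathbb CP^{2n+1}$ with the *basic* forms on the sphere, namely those with $v_1=0$ and $L_1\alpha=0$. The circle fibres are geodesics, so pull-back commutes with $\delta$ on 1-forms and preserves $E/N$. The decomposition of Proposition 5 restricts to basic forms. Only even levels occur, and $Q_8$ preserves the basic forms.

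Type $(0,0)$ contains no basic form. In type $(0,1)$, the coclosed basic forms are the multiples of $I_1df$, with eigenvalue $8n+8x$. In type $(2,0)$, the $Q_8$-fixed basic forms are those with $b_1=0$ and $b_2=b_3$ in (1.2), and they give $\check\kappa$.

Put $\lambda_*=\min\{8n+8x,\check\kappa\}$. Then $\lambda_*<8n+16$, and hence $\lambda_*<8n+8+4x$. For even levels, each lower bound in §§4.2–4.4 is at least one of the three numbers
$$8n+8x,\qquad 8n+16,\qquad 8n+8+4x,$$
except for the coefficient of $h_+$ when $n=q=1$. This proves the formula for $\lambda^c$ when $n\ge2$.

Let $n=q=1$ and $m=4$. The weight-zero vector of level 4 is fixed by $Q_8$, so only the fixed basic forms remain. They are coclosed, and are parametrized by
$$D^*h=4(a-b)f_1\otimes e_1-(2a+4b)(f_2\otimes e_2+f_3\otimes e_3),\qquad v=c(f_2\eta_2+f_3\eta_3).$$
Here the $f_i$ are chosen as in §4.1, and $\|h_+\|=|a|$, $\|h_-\|=|b|$. By (3.6), their least eigenvalue is $\check\rho$. The vector $(a,b,c)=(4,1,3)$ gives
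$$\check\rho\le\frac{96+960x+144x^2}{17+18x}<6+48x .$$

For $m\ge6$, repeat §4.5 with $\lambda=\min\{\lambda_*,\check\rho\}$. We may assume $48x\le\lambda\le8+8x$, so again $\lambda<10$. Now $j=0$, $\tau\le6$ and $K\le3$. The term $8/(15x_1)$ in (4.4) is absent because $v_1=0$. Since $18<19.2\le c_+$, these sectors do not contribute.

Finally, the expression $(2-t)(x+n/x-t)-n/x$ is nonnegative at $t=\min\{1,x\}$. Hence $\check\kappa\ge8n+8\min\{1,x\}$, and (1.1) gives the formula for $\lambda^1$. ∎

## 6. Proof of Theorem 3

### 6.1. Decomposition

Write $S^{15}=G\times_HS^7$, where $G=\mathrm{Spin}(9)$ and $H=\mathrm{Spin}(8)$ acts on $S^7$ by a half-spin representation. The horizontal distribution comes from the canonical connection of $G/H=S^8(\frac12)$.

In this section $m\ge0$ is an integer and $s=m/2$. By (P1) and triality, the relevant $H$-modules are:

- $\mathcal H_m=(s,s,s,s)$, the spherical harmonics on the fibre, with fibre eigenvalue $m(m+6)x$. For $m\ge1$ these also give the exact fibre 1-forms.
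- $\mathcal K_m=(s+1,s+1,s,s)$, the coexact fibre 1-forms, with fibre eigenvalue $(m+2)(m+6)x$.
- $\mathcal H_m^+=(s+1,s,s,s)$ and, for $m\ge1$, $\mathcal H_m^-=(s,s,s,s-1)$. These are the summands of $\mathbb C^8\otimes\mathcal H_m$, and give the horizontal 1-forms.

For a highest weight $a$, the Casimir eigenvalues are
$$c_G=4\sum_{i=1}^4 a_i(a_i+9-2i),\qquad c_H=4\sum_{i=1}^4 a_i(a_i+8-2i).$$
On a homogeneous bundle over $G/H$ we have $\nabla^*\nabla=c_G-c_H$.

In the Weitzenböck formula for $\Box$, the Ricci term is $28=c_H(\mathbb C^8)$. The twisting curvature term is $-\sum Z_a\otimes Z_a$, summed over an orthonormal basis of $\mathfrak h$. On $\mathcal H_m^\pm$ it equals $\frac12\big(c_H(\mathcal H_m^\pm)-c_H(\mathcal H_m)-28\big)$. Hence
$$\Box=c_G-c_H(\mathcal H_m)-2m\ \text{ on }\mathcal H^+_m,\qquad\Box=c_G-c_H(\mathcal H_m)+2m+12\ \text{ on }\mathcal H^-_m .$$

O'Neill's formula for the round metric gives $\|\Omega v\|^2=(16/x)\|v\|^2$. In orthonormal bases, the horizontal–vertical entries of (2.1) have the form $C/\sqrt x$, with $C$ independent of $x$.

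The branching from $G$ to $H$ is multiplicity free and given by interlacing. So exactly the following $G$-types occur, with $m,r\ge0$. Each listed $H$-module contributes one dimension to the multiplicity space of 1-forms.

| Type | Highest weight | Horizontal | Vertical |
|---|---|---|---|
| I | $(s+r,s,s,s)$ | $\mathcal H_m^+$ if $r\ge1$; $\mathcal H_m^-$ if $m\ge1$ | $\mathcal H_m$ if $m\ge1$ |
| II | $(s+r+1,s+1,s,s)$ | $\mathcal H_m^+$ | $\mathcal K_m$ |
| III | $(s+r+1,s+1,s+1,s)$ | $\mathcal H_{m+2}^-$ | $\mathcal K_m$ |

Only type I occurs in functions. The antipodal map acts by $(-1)^m$.

We determine the constants $C$ from the round metric. Consider a $G$-type whose highest weight has first coordinate $J/2$. The weights of $\mathbb C^{16}$ have coordinates $\pm\frac12$. By (P1), this type can occur in $\mathcal P_{J'}$ only if $J'\in J+2\mathbb Z_{\ge0}$. This gives the following principle.

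$(*)$ If two round coexact eigenvalues of this type have sum $J(J+12)+(J+2)(J+14)$, then they are $J(J+12)$ and $(J+2)(J+14)$.

### 6.2. Types II and III

Put $w=r(m+r+9)$. After adjusting phases, the Laplacian has the matrix
$$\begin{pmatrix}A+\nu x&4\sqrt{\gamma/x}\\4\sqrt{\gamma/x}&\Lambda+(m+2)(m+6)x+16/x\end{pmatrix},$$
with the following entries.

| Type | $A$ | $\nu$ | $\Lambda$ | $\gamma$ |
|---|---|---|---|---|
| II | $4w+14m+56$ | $m(m+6)$ | $4w+8m+8$ | $w+2m+14$ |
| III | $4w+6m+24$ | $(m+2)(m+8)$ | $4w+12m+24$ | $w+3m+18$ |

The values of $A$, $\nu$ and $\Lambda$ come from §6.1. To find $\gamma$, set $x=1$ and $J=m+2r+2$. The diagonal entries exceed $J(J+12)$ by $4(r+m+7)$ and $4(r+2)$ in type II, and by $4(r+3)$ and $4(r+m+6)$ in type III. In both cases the two excesses sum to $4J+28$, so $(*)$ applies. Hence their product is $16\gamma$.

For $m=r=0$, the least eigenvalues are $\kappa_o$ in type II and $\mu_o$ in type III. Put $\lambda_*=\min\{\kappa_o,\mu_o\}$. Then
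$$\lambda_*<56,\qquad\lambda_*\le16+12x,\qquad\lambda_*<33+7x.\tag{6.1}$$
The first bound is clear. For the second, subtract $16+12x$ from the two matrices. If $x\le1$, the type III determinant is $32((2+x)^2-9)/x\le0$. If $x\ge1$, positive definiteness in type II would require $(40-12x)(16-8x)>224$ with both factors positive, which is impossible. The third bound follows from the first two, with weights $\frac5{12}$ and $\frac7{12}$.

Put $y=x\big(\Lambda+(m+2)(m+6)x-\lambda_*\big)$. By (6.1), $y\ge0$, except possibly in type II with $m=r=0$. When $y\ge0$, the matrix is at least $\lambda_*$ exactly when
$$A-\gamma+\nu x-\lambda_*+\frac{\gamma y}{16+y}\ge0 .$$
In type III this holds for $m=r=0$, and the left side increases with $m$ and $r$. In type II with $(m,r)\ne(0,0)$, it holds because
$$A-\gamma+\nu x\ge\min\{72,\ 54+7x\}>\lambda_* .$$
The same criterion shows that $\kappa_o\ge\min\{42,\ 8+12x\}$.

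### 6.3. Type I

Put $\Lambda=4r(r+m+7)+8m$, $\nu=m(m+6)$ and $J=m+2r$. Functions $f$ of this type have eigenvalue $\Lambda+\nu x$, and $\Lambda+\nu=J(J+14)$. If $m=0$, the only 1-forms are exact.

Suppose $r=0$ and $m\ge1$. Subtracting the exact eigenvalue from the trace of the $2\times2$ matrix gives the coexact eigenvalue
$$10m+12+\nu x+16/x\ \ge\ 22+7x+16/x .$$
For $x\ge5$ this exceeds $56$. For $x\le5$ it exceeds $\kappa_o$, because the test vector $(\sqrt{5/12},-\sqrt{7/12})$ gives
$$\kappa_o\le28+7x+\frac{28}{3x}-\frac{14}3\sqrt{\frac{10}x}.$$

Suppose $r,m\ge1$. At $x=1$, the $3\times3$ matrix of $\Delta-J(J+14)$ has diagonal $(-2m,\ 2m+12,\ 16)$, and its horizontal block is diagonal. By $(*)$, its eigenvalues are $0$, $-2J$ and $2J+28$. Comparing traces of squares shows that its two coupling constants satisfy
$$|C_1|^2+|C_2|^2=4\Lambda+192 .$$
On the horizontal plane, consider the Hermitian form
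$$B(h)=\min_v\|d_Hh+\Omega v\|^2+\|\delta_Hh\|^2.$$
Its trace is $2\Lambda+12-(4\Lambda+192)/16=7\Lambda/4$. Since $d_H^2f=-\Omega d_Vf$, the form $d_Hf$ is an eigenvector of $B$ with eigenvalue $\Lambda$. The other eigenvalue is therefore $3\Lambda/4$. As $\Lambda\ge44$, (2.1) and (6.1) give
$$E/N\ge3\Lambda/4+\nu x\ge33+7x>\lambda_* .$$

Thus $\lambda^c=\lambda_*$ on both spaces. The function eigenvalues give $\lambda^0(S^{15})=\min\{8+7x,32\}$ and $\lambda^0(\mathbb RP^{15})=\min\{16+16x,32\}$. The formulas for $\lambda^1$ now follow from (6.1) and the bound $\kappa_o\ge\min\{42,8+12x\}$. ∎

## 7. Proof of Proposition 4

The computation of §3 applies to $S^{2n+1}\subset\mathbb C^{n+1}$, with the single index $i=1$ and $|\omega_1|^2=n$. Let $f$ be a spherical harmonic of degree $J$ and weight $j$, and put $\Lambda=J(J+2n)-j^2\ge2nJ$. Then $D^*D=\Lambda-2nT$. On the sector spanned by $d_Hf$, $I_1d_Hf$ and $f\eta_1$, identity (3.6) becomes
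$$E=xj^2N+\Big(1-\frac1n\Big)\Lambda\|h\|^2+\Lambda\|v\|^2+\frac1n\|\delta_Hh\|^2+\frac1n\|\phi_1h+2nv_1\|^2.\tag{7.1}$$
On the weight-$j$ part of $\ker D^*\cap\mathcal P_J$, where $|j|\le J$, the eigenvalue is
$$J(J+2n-2)+(x-1)j^2.\tag{7.2}$$

The form $\eta_1$ has eigenvalue $4n/x$. The form $z_0dz_1-z_1dz_0\in\ker D^*\cap\mathcal P_2$ has eigenvalue $4n-4+4x$. Both are coclosed and descend to $\mathbb RP^{2n+1}$.

If $x\ge1$, comparison with the round metric in (P3) gives $\lambda^c\ge4n/x$.

Let $x\le1$, and put $\lambda=4n-4+4x\le4n$. The value (7.2) is at least $J(2n-2)+xJ^2\ge\lambda$. By (7.1), we have $E\ge\lambda N$ on every sector with $|j|\ge2$. The same holds if $|j|\le1$ and $J\ge3$, since then $\Lambda\ge6n+8$. Three cases remain.

- If $J=0$, the eigenvalue is $4n/x\ge\lambda$.
- If $J=1$, then $D^*D$ has rank one. So every form is vertical modulo an exact form, and the coexact eigenvalue is at least $4n/x+\Lambda$.
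- If $J=2$ and $j=0$, the least coexact eigenvalue is $\operatorname{low}(\Lambda,\Lambda+4n/x;4\Lambda/x)$, with $\Lambda=4n+4$. It is at least $\lambda$, because $\Lambda>\lambda$ and
$$(\Lambda-\lambda)\Big(\Lambda+\frac{4n}x-\lambda\Big)-\frac{4\Lambda}x=\frac{16}x(1-x)(n-1+3x-x^2)\ge0.$$

This proves the formula for $\lambda^c$. The function eigenvalues $\Lambda+xj^2$ give $\lambda^0(S^{2n+1})=\min\{2n+x,4n+4\}$ and $\lambda^0(\mathbb RP^{2n+1})>4n$. Since $\lambda^c\le4n$ and $2n+x<4n-4+4x$, the formulas for $\lambda^1$ follow. ∎
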